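\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Bend}{\mathcal{B}}
\newcommand{\Comp}{\mathcal{C}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\ex}{\mathfrak{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ras}{\stackrel{*}{\rightharpoonup}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
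\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Layered patterns in a model for block copolymers:\\
the Gamma-limit in every dimension and for every misfit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the diblock copolymer energy $\G_\e$ of Peletier and Veneroni, in which interfacial area competes with the Monge--Kantorovich distance between the two phases. They found its Gamma-limit in the plane, assuming for the upper bound that the domain is of class $C^3$ and that a whole number of periods fits across it. We determine the Gamma-limit in every dimension $d\ge2$, on every bounded $C^2$ domain, and without the fitting condition.

Sequences of bounded energy exist on exactly two classes of domains: tubular neighbourhoods of closed hypersurfaces, and a class that is empty for $d=2$ and consists of the balls for $d=3$. The limit is a bending energy plus, on tubular domains, an explicit term that is quadratic in the misfit between the period and the width. In particular, neither wriggled layers nor dislocations reduce the cost of a misfit at this order. The proof rests on a rigidity estimate at the scale of one layer and on a transport equation for the averaged phase of the pattern.
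\end{abstract}

\noindent\textbf{AMS Cl.} 49J45, 49Q20, 49Q22, 82D60.

\tableofcontents

\section{Introduction}

\subsection{Layered patterns}

A layered material has a preferred period and prefers to be flat. A container can deny it both. Curved walls force the layers to bend, and the distance between two walls need not be a whole number of periods. In the second case the layers may change their thickness, or they may buckle, as smectic liquid crystals do under dilation~\cite{CM,HH}. How much energy does the container cost, when all patterns are allowed to compete?

For some isotropic energies flat layers are now known to be exact global minimizers. This was shown by Daneri and Runa~\cite{DR} for power-law interactions, and by Reggiani~\cite{Reg} for the Ohta--Kawasaki energy on tori and cubes whose size is compatible with the optimal period. Here we are concerned with containers that are curved and incompatible. We answer the question asymptotically for the model of Peletier and Veneroni~\cite{PV}.

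\subsection{The copolymer energy}

Throughout the paper $d\ge2$, and $\Omega\subset\R^d$ is bounded, open, and connected, with $C^2$ boundary. Patterns are elements of
\[
K:=\Bigl\{u\in BV(\Omega;\{0,1\}):\ \int_\Omega u=\tfrac12|\Omega|,\quad u=0\text{ on }\partial\Omega\Bigr\},
\]
and the two values represent the two blocks of the polymer. The energy and its rescaled excess are
\[
\F_\e(u):=\e\int_\Omega|\nabla u|+\frac1\e\,d_1(u,1-u),
\qquad
\G_\e(u):=\frac{\F_\e(u)-|\Omega|}{\e^2},
\]
where $d_1$ is the Monge--Kantorovich distance with cost $|x-y|$. Flat layers of period $4\e$ have energy one per unit volume, and $\G_\e$ measures the deviation from this value.

As in~\cite{PV}, a pattern $u_n$ at parameter $\e_n$ is described by a measure and a line field,
\[
\mu_n:=\e_n|\nabla u_n|,\qquad P_n:=\nu_n\otimes\nu_n,\qquad \nu_n:=\nabla u_n/|\nabla u_n|.
\]
(We project onto the normal; the tangent projection of~\cite{PV} is $I-P_n$.) The pairs $(\mu_n,P_n)$ converge \emph{weakly} to $(\mu,P)$ if $\mu_n\ras\mu$ and $P_n\mu_n\ras P\mu$ as measures on $\R^d$. They converge \emph{strongly} if in addition $\int|P_n|^2d\mu_n\to\int|P|^2d\mu$. Matrices carry the Frobenius norm, and we set $\mu_0:=\frac12\mathcal L^d\llcorner\Omega$.

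\subsection{The limit problem}

Let $\nn$ be the inner unit normal of $\partial\Omega$, and $\kappa_1\ge\dots\ge\kappa_{d-1}$ the principal curvatures, counted positive for a ball. For $\xi\in\partial\Omega$ put
\[
F(\xi,t):=\xi+t\,\nn(\xi),\qquad J(\xi,t):=\prod_{i=1}^{d-1}\bigl(1-t\kappa_i(\xi)\bigr).
\]
Thus $F$ is of class $C^1$ and $J$ is its Jacobian.

\begin{defi}\label{def:adm}
The domain $\Omega$ is \emph{admissible} if it is of one of the following two types.
\begin{enumerate}
\item It is \emph{tubular of width $D$} if, for some component $\Gamma$ of $\partial\Omega$, the map $F$ is a diffeomorphism from $\Gamma\times[0,D]$ onto $\overline\Omega$. We then set $T\equiv D$.
\item It is \emph{focal} if at each $\xi\in\partial\Omega$ the curvature $\kappa_1$ is positive and of multiplicity at least two, and the open ball with centre $F(\xi,1/\kappa_1)$ and radius $1/\kappa_1$ lies in $\Omega$. We then set $\Gamma:=\partial\Omega$ and $T:=1/\kappa_1$.
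\end{enumerate}
\end{defi}

There are no focal domains in the plane. In $\R^3$ their boundary is totally umbilic, so they are the balls. In higher dimensions they also include thin neighbourhoods of smooth closed submanifolds of codimension at least three.

For both types, $F$ maps $\{(\xi,t):\xi\in\Gamma,\ 0<t<T(\xi)\}$ diffeomorphically onto an open subset of $\Omega$ of full measure. On this set we define
\[
z(F(\xi,t)):=t,\qquad N:=\nabla z .
\]
Since $N(F(\xi,t))=\nn(\xi)$, the function $z$ is of class $C^2$. Its level sets are the limiting layers. With
\[
Q(W):=\tfrac16(\tr W)^2+\tfrac1{12}|W|^2
\]
we define a bending energy and, for tubular domains, a stiffness and a \emph{misfit}:
\[
\Bend:=\frac12\int_\Omega Q(\nabla^2z)\,dx,\qquad
\Comp:=\int_\Gamma\Bigl(\int_0^D\frac{dt}{J(\xi,t)}\Bigr)^{-1}d\Hd(\xi),\qquad
\lambda(\e):=\dist\Bigl(\frac D{4\e},\Z\Bigr).
\]
On focal domains $\Bend$ is finite because $J$ vanishes to second order at $t=T$. If $\Omega$ is not tubular we set $\Comp:=0$ and $\lambda(\e):=0$. The limit functionals are, for $\lambda\in[0,\frac12]$,
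\[
\G^\lambda(\mu,P):=\begin{cases}
\Bend+8\lambda^2\Comp&\text{if $\Omega$ is admissible and }(\mu,P)=(\mu_0,N\otimes N),\\
+\infty&\text{otherwise.}
\end{cases}
\]

\subsection{The main result}

\begin{theo}\label{th:main}
Let $d\ge2$, let $\Omega\subset\R^d$ be bounded, open, and connected with $C^2$ boundary, and let $\e_n\to0$.
\begin{enumerate}
\item\label{p1} \textup{(Compactness)} If $u_n\in K$ and $\sup_n\G_{\e_n}(u_n)<\infty$, then $\Omega$ is admissible, $u_n\ras\frac12$ in $L^\infty(\Omega)$, and $(\mu_n,P_n)\to(\mu_0,N\otimes N)$ strongly.
\item\label{p2} \textup{(Lower bound)} If $\lambda(\e_n)\to\lambda$, $u_n\in K$, and $(\mu_n,P_n)$ converges weakly to $(\mu,P)$, then
\[
\liminf_{n\to\infty}\G_{\e_n}(u_n)\ge\G^\lambda(\mu,P).
\]
\item\label{p3} \textup{(Upper bound)} If $\lambda(\e_n)\to\lambda$ and $\Omega$ is admissible, then there are $u_n\in K$ such that $(\mu_n,P_n)\to(\mu_0,N\otimes N)$ strongly and
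\[
\limsup_{n\to\infty}\G_{\e_n}(u_n)\le\Bend+8\lambda^2\Comp .
\]
\end{enumerate}
\end{theo}

Every sequence $\e_n\to0$ has a subsequence along which the misfit converges. The functionals $\G^\lambda$ are therefore all the Gamma-limits that occur, and we obtain the following.

\begin{cor}
If $\Omega$ is admissible, then
\[
\inf_K\F_\e=|\Omega|+\e^2\bigl(\Bend+8\lambda(\e)^2\Comp\bigr)+o(\e^2)\qquad\text{as }\e\to0 .
\]
Otherwise $\inf_K\G_\e\to\infty$.
\end{cor}

For a planar tube of width $D=2\delta$ around a curve $\gamma$ with curvature $\kappa$, the coefficient of $\e^2$ is
\[
\int_\gamma\Bigl[\frac14\,\kappa\artanh(\delta\kappa)+4\lambda(\e)^2\,\frac{\kappa}{\artanh(\delta\kappa)}\Bigr]ds .
\]
For a ball of radius $R$ in $\R^3$ it is $5\pi R/3$.

\subsection{Discussion}

The closest earlier result is the main theorem of~\cite{PV}. It concerns $d=2$, and its limit functional is our $\G^0$, in view of the description of planar limit fields in~\cite{PV2}. Its upper bound assumes that $\partial\Omega\in C^3$ and that $\lambda(\e_n)=0$ for all $n$. The authors ask whether $C^3$ is needed, and they point out that in the presence of a misfit wriggled stripes might be cheaper than stripes of adjusted width.

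Theorem~\ref{th:main} shows that $C^2$ suffices, and that $\G^0$ is the limit if and only if $\lambda(\e_n)\to0$. For all other misfits the lower bound of~\cite{PV} is not sharp. The sharp value is attained by layers whose thickness varies slowly, so wriggling gains nothing at order $\e^2$.

Our starting point is the parametrization by transport rays and mass coordinates of Peletier and R\"oger~\cite{PR}. Lussardi, Peletier, and R\"oger~\cite{LPR} extended it to bilayers in $\R^3$ and found the quadratic form $Q$. For that model they left compactness and the liminf inequality as a conjecture; see~\cite{LR} for a simplified version. Our compactness proof uses that the layers fill space, and it does not settle their conjecture. In place of the planar non-intersection argument of~\cite{PV} we prove a rigidity estimate on balls of radius~$\e$. We pass from this estimate to an $H^1$ bound in the manner of Friesecke, James, and M\"uller~\cite{FJM}.

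The misfit term cannot be read off from the line field, because it comes from displacements of order $\e$. We record these in a complex phase $\Psi$, much like the order parameter of a smectic. The local average of $\Psi$ has to travel from one prescribed point of the unit circle to another as we cross the tube. Compression moves it along the circle. Undulations let it take a short cut through the disc, but they cost bending energy. We show that the short cut never pays, and the argument comes down to the inequality $1/6\ge1/\pi^2$.

The results are asymptotic. We do not identify the minimizers for fixed $\e$, nor the rate at which $\inf\G_\e$ diverges on inadmissible domains.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} collects the facts on transport rays. In Section~\ref{sec:weak} we write $\G_\e$ as a sum of nonnegative terms and deduce weak compactness. Sections~\ref{sec:strong}, \ref{sec:lower}, and~\ref{sec:upper} prove parts~\ref{p1}, \ref{p2}, and~\ref{p3} of Theorem~\ref{th:main}.

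\subsection{Summary of notation}

\begin{center}\small
\begin{tabular}{lll}
$\rho$ & distance to $\R^d\setminus\Omega$ & \\
$A$, $\Sigma$, $\nu$ & the set $\{u=1\}$, its boundary, its inner normal & Section~\ref{sec:prelim}\\
$\theta$, $W$, $J_y$ & ray direction, its derivative, Jacobian along a ray & Lemma~\ref{lem:rays}\\
$r$, $m$, $\mu^+$ & mass coordinate, mass over a point, projected area & \eqref{eq:param}\\
$G$, $\T$, $\ex$ & good points, union of good segments, excess measure & Definition~\ref{def:good}\\
$p$, $s$, $\Psi$ & orientation, strain, phase & Section~\ref{sec:lower}
\end{tabular}
\end{center}

\section{Preliminaries and preparation}\label{sec:prelim}

\subsection{Regularization of the interfaces}

\begin{lemma}
It suffices to prove parts~\ref{p1} and~\ref{p2} of Theorem~\ref{th:main} when each set $\{u_n=1\}$ is a polyhedron compactly contained in $\Omega$.
\end{lemma}

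\begin{proof}
Let $u\in K$ and $A=\{u=1\}$. Since the trace of $u$ vanishes, $|\nabla u|(\Omega)$ is the perimeter of $A$ in $\R^d$. Move $A$ for a short time along a smooth vector field that points strictly inwards on $\partial\Omega$, and approximate the result by polyhedra in volume and perimeter~\cite[Chapter~13]{Mag}. Restore the volume by adding or removing a small cube, centred at a point of $\Omega$ where $A$ has density $0$ or $1$.

This gives polyhedral elements of $K$ that converge to $u$ in $L^1$ and in perimeter. For fixed $\e$ their energies converge. By Reshetnyak's continuity theorem~\cite[Theorem~2.39]{AFP}, so do the measures $\mu$ and $P\mu$. A diagonal argument transfers the weak convergences and the lower bound to general sequences. Weak convergence to $(\mu_0,N\otimes N)$ is automatically strong, because $|P_n|=|N\otimes N|=1$.
\end{proof}

Until the end of Section~\ref{sec:lower} we consider a polyhedral sequence with bounded $\G_\e$. We drop the index $n$ and pass to subsequences freely. Constants may depend on $\Omega$ and on the energy bound. We write $A=\{u=1\}$ and $\Sigma=\partial A$, so that $\mu=\e\Hd\llcorner\Sigma$ and $\nu$ is the inner normal of $A$.

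The operators $\delta_{ij}:=\nu_i\partial_j-\nu_j\partial_i$ are tangential to $\Sigma$, and
\begin{equation}\label{eq:stokes}
\int_\Sigma\delta_{ij}Y\,d\mu=0\qquad\text{for every Lipschitz function }Y .
\end{equation}
For smooth $Y$ this is the divergence theorem in $A$. The general case follows by mollification, since tangential derivatives converge weakly on each face.

\subsection{Transport rays}

We use the following results of~\cite{CFM,FM}. There is a $1$-Lipschitz Kantorovich potential $\phi$ for $d_1(u,1-u)$. A \emph{ray} is a maximal segment on which $\phi$ increases with unit slope. Rays meet only at endpoints, and almost every point of $\Omega$ is interior to a ray. At such points $\theta:=\nabla\phi$ exists and is the direction of the ray. Finally, there is an optimal map that moves $A$ backwards along the rays onto $\Omega\setminus A$ and preserves the order on each ray.

If $x$ is at distance at least $\ell$ from both ends of its ray, then comparison with $\phi(x\pm\ell\theta)$ gives
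\[
|\phi(x')-\phi(x)-\theta(x)\cdot(x'-x)|\le\frac{|x'-x|^2}{2\ell}\qquad\text{for all }x'.
\]
On the set of these points, therefore,
\begin{equation}\label{eq:lip}
|\theta(x)-\theta(x')|\le C\,|x-x'|/\ell ,
\end{equation}
and by Whitney's theorem $(\phi,\theta)$ coincides there with a $C^{1,1}$ function and its gradient.

Let $\Sigma^+$ and $\Sigma^-$ consist of the points of the open faces of $\Sigma$ that are interior to a ray and satisfy $\nu\cdot\theta>0$ and $\nu\cdot\theta<0$, respectively. We call them \emph{entry} and \emph{exit points}. Rays that lie in the plane of a face or pass through an edge cover a null set. Each of the other rays carries finitely many entry and exit points, and these alternate. The next lemma is the $d$-dimensional form of facts used in~\cite{PR,LPR}.

\begin{lemma}\label{lem:rays}
At almost every $y\in\Sigma^\pm$ there is a symmetric matrix $W=W(y)$ with $W\theta=0$ whose restriction to the face is the approximate derivative of $\theta|_\Sigma$. As long as $y+t\theta$ is interior to the ray,
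\[
J_y(t):=\det(I+tW)>0 .
\]
The map $(y,t)\mapsto y+t\theta(y)$ has Jacobian $|\nu\cdot\theta|J_y(t)$, and at almost every image point the approximate derivative of $\theta$ is $W_t:=W(I+tW)^{-1}$. Passing from $y$ to another point $y+t\theta\in\Sigma^\pm$ of the same ray multiplies the measure $|\nu\cdot\theta|\Hd$ by $J_y(t)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:lip}, $\theta$ is Lipschitz on each of countably many sets that cover $\Sigma^\pm$. It is transversal to the face, so its tangential derivative has a unique extension $W$ with $W\theta=0$. The $C^{1,1}$ extension of $\phi$ shows that $W$ is symmetric on tangent vectors, and $|\theta|=1$ gives $W^T\theta=0$. Hence $W$ is symmetric.

Applying~\eqref{eq:lip} to the points $y+t\theta(y)$ gives $|Wv|\le C\ell^{-1}|(I+tW)v|$, so $I+tW$ is invertible in the interior of the ray. The formulas for the Jacobian and for $W_t$ follow by differentiation. For the last claim, compute the volume of a bundle of rays by the area formula from each of the two faces.
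\end{proof}

\section{The energy identity and weak compactness}\label{sec:weak}

\subsection{Mass coordinates}

For $y\in\Sigma^+$ the \emph{mass coordinate} along the ray is $r=\e^{-1}\int_0^tJ_y$, with inverse $t=t_y(r)$. The ray stays in $A$ for $0<r<m(y)$, where $m(y)$ corresponds to the next exit point or to the end of the ray. The optimal map sends this interval to a set $I_y\subset\{r<0\}$ of measure $m(y)$. In particular the ray contains the range $-m<r<m$. With $\mu^+:=(\nu\cdot\theta)\,\mu\llcorner\Sigma^+$ we have
\begin{equation}\label{eq:param}
\int_A g\,dx=\int\!\!\int_0^m g\,dr\,d\mu^+,\qquad
\int_{\Omega\setminus A}g\,dx=\int\!\!\int_{I_y}g\,dr\,d\mu^+ .
\end{equation}
In such integrals $g$ is evaluated at $y+t_y(r)\theta(y)$.

\begin{lemma}\label{lem:cell}
We have
\[
\frac1\e\int_{-m}^m|t_y|\,dr=m^2+q,\qquad
q:=2\e^2\int_{-m}^m(m-|r|)^3\,\frac{Q(W_t)}{J_y^3}\,dr\ge0 .
\]
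If $\frac12\le m\le2$, then $q\ge c\min\{1,\e^2|W|^2\}$. If in addition $\e|W|$ is small, then $q=\e^2m^4Q(W)\,(1+O(\e|W|))$.
\end{lemma}

\begin{proof}
Since $dt/dr=\e/J_y$, the left-hand side equals $\int_{-m}^m(m-|r|)J_y^{-1}dr$. From $\partial_t\log J_y=\tr W_t$ and $\partial_t\tr W_t=-|W_t|^2$ we get
\[
\partial_r^2(J_y^{-1})=\e^2\,\frac{2(\tr W_t)^2+|W_t|^2}{J_y^3}=12\e^2\,\frac{Q(W_t)}{J_y^3}.
\]
Taylor's formula gives the identity. For $|r|\le c\min\{1,(\e|W|)^{-1}\}$ we have $J_y\le C$ and $|W_t|\ge c|W|$, which gives the lower bound. The expansion follows from $J_y=1+O(\e|W|)$ and $W_t=W+O(\e|W|^2)$.
\end{proof}

Define
\[
X(y):=\frac1\e\Bigl(\int_{-m}^0t_y\,dr-\int_{I_y}t_y\,dr\Bigr).
\]
This is nonnegative because $t_y$ is increasing. By~\eqref{eq:param} and Lemma~\ref{lem:cell} we have $|\Omega|=2\int m\,d\mu^+$ and $\e^{-1}d_1(u,1-u)=\int(m^2+q+X)\,d\mu^+$. Therefore
\begin{equation}\label{eq:identity}
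\e^2\G_\e(u)=(\mu-\mu^+)(\Sigma)+\int\bigl[(m-1)^2+q+X\bigr]\,d\mu^+ .
\end{equation}

\subsection{Good segments}

We fix a small number $\eta>0$ that depends only on $d$.

\begin{defi}\label{def:good}
A point $y\in\Sigma^+$ is \emph{good} if
\[
|m-1|\le\eta,\qquad\e|W|\le\eta,\qquad\nu\cdot\theta\ge\tfrac12,
\]
and its ray has no exit point with $-m\le r\le m$. The part $-m<r<m$ of the ray is then a \emph{good segment}. We write $G$ for the set of good points and $\T$ for the union of the good segments. The \emph{excess measure} is
\[
\ex:=\mu\llcorner(\Sigma\setminus G)+\bigl[(m-1)^2+\e^2|W|^2+|\nu-\theta|^2\bigr]\mu\llcorner G+\mathcal L^d\llcorner\bigl(\{\rho>4\e\}\setminus\T\bigr).
\]
\end{defi}

A good segment extends to the forward end of its ray, so good segments are disjoint. Each of its halves has length $\e(1+O(\eta))$. The front half lies in $A$ and the back half lies outside $A$, though possibly not in $\Omega$.

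By~\eqref{eq:lip}, the restriction of $\theta$ to the parts $|t|\le\e/2$ of the good segments has an extension $\tilde\theta$ to $\R^d$ with $|\tilde\theta|\le1$ and Lipschitz constant $C/\e$.

\begin{lemma}\label{lem:good}
We have $\ex(\R^d)\le C\e^2$. For bounded Borel functions $g$,
\begin{equation}\label{eq:goodparam}
\Bigl|\int_Ag\,dx-\int_G\int_0^mg\,dr\,d\mu\Bigr|
+\Bigl|\int_{\Omega\setminus A}g\,dx-\int_G\int_{-m}^0g\,dr\,d\mu\Bigr|\le C\e^{3/2}\|g\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:bad}
\mu(\Sigma\setminus G)+\int_{\Sigma^+\setminus G}m\,d\mu^+\le C\e^2 .
\end{equation}
The first term of~\eqref{eq:identity} controls the $\mu$-measure of $\Sigma\setminus\Sigma^+$ and of $\{\nu\cdot\theta<\frac12\}$. Where $|m-1|>\eta$ we have $1+m\le C(m-1)^2$. Where $|m-1|\le\eta$ and $\e|W|>\eta$ we have $q\ge c$. Each remaining point of $\Sigma^+\setminus G$ has a neighbouring exit point at which $J_y\ge\frac12$, and an exit point has at most two neighbours. By Lemma~\ref{lem:rays} these remaining points have $\mu^+$-measure at most $4\mu(\Sigma^-)$. This proves~\eqref{eq:bad}. The second part of $\ex$ is bounded by~\eqref{eq:identity}, Lemma~\ref{lem:cell}, and $|\nu-\theta|^2=2(1-\nu\cdot\theta)$.

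Now let $y\in G$. Its interval $(0,m)$ is the last piece of $A$ on the ray, and the transport preserves the order. So $I_y$ contains all of $(-m,0)$ except the part $O_y$ that lies outside $\Omega$. The sets $O_y$ and $I_y':=I_y\setminus(-m,0)$ have the same measure $v(y)$, and
\[
\e X=\int_{O_y}\bigl(t_y(r)-t_y(-m)\bigr)dr+\int_{I'_y}\bigl(t_y(-m)-t_y(r)\bigr)dr .
\]
If $v(y)>0$, the good segment lies within $3\e$ of $\partial\Omega$. The second integral then shows that $I'_y\cap\{\rho>4\e\}$ has measure at most $X(y)$. With~\eqref{eq:param} and~\eqref{eq:bad} this gives $|\{\rho>4\e\}\setminus\T|\le C\e^2$.

The first integral shows that $v^2\le CX$. Since good segments are disjoint, $\mu^+(G\cap\{v>0\})\le C\e$. Hence $\int_Gv\,d\mu^+\le C\e^{3/2}$ by the Cauchy--Schwarz inequality. Now~\eqref{eq:goodparam} follows from~\eqref{eq:param}, \eqref{eq:bad}, and $(\mu-\mu^+)(\Sigma)\le C\e^2$.
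\end{proof}

For $g\in C^1(\R^d)$, both $\int_Ag$ and $\int_{\Omega\setminus A}g$ equal $\int g\,d\mu+O(\e)$ by Lemma~\ref{lem:good}. Consequently
\begin{equation}\label{eq:weak}
u\ras\tfrac12\qquad\text{and}\qquad\mu\ras\mu_0 .
\end{equation}

\section{Strong convergence}\label{sec:strong}

\subsection{An estimate for the ray directions}

Let $\hat P:=\theta\otimes\theta$ on $\T$ and $\hat P:=0$ elsewhere.

\begin{prop}\label{prop:rigid}
There are $R$ and $C$, depending only on $d$, with the following property. If $\rho(x)>(R+4)\e$, then for some rank-one orthogonal projection $P_x$,
\[
\e^{-d}\int_{B_\e(x)}|\hat P-P_x|\le C\bigl(\e^{-d}\,\ex(B_{R\e}(x))\bigr)^{1/2}.
\]
\end{prop}

\begin{proof}
Rescale so that $\e=1$ and $x=0$. Suppose that for each $j$ some configuration violates the inequality with $R=C=j$. The left-hand side is bounded, so $\ex_j(B_j)\to0$.

\medskip\noindent\textbf{Step 1: the limit is flat.}
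Good segments are disjoint, so the measures $\mu_j$ are locally bounded. Along a subsequence $u_j\to u$ in $L^1_{\rm loc}$ and $\mu_j\ras\mu$, while $\tilde\theta_j\to\theta$ and $\phi_j-\phi_j(0)\to\phi$ locally uniformly. Let $Y$ be the support of $\mu$. Each $y\in Y$ is a limit of good points with $m_j\to1$ and $W_j\to0$. Hence $|\theta(y)|=1$ and $\phi(y+t\theta(y))=\phi(y)+t$ for $|t|\le1$.

Since the excess vanishes, $\nabla u=\theta\mu$. Near $y\in Y$ the function $u$ is therefore monotone in an open cone of directions. So $Y$ is locally a Lipschitz graph with normal $\theta$, and $\mu=\Hd\llcorner Y$. As $\theta$ is Lipschitz, $Y$ is of class $C^{1,1}$. The parametrization of $\T_j$ passes to the limit and gives, for $g\in C_c(\R^d)$,
\begin{equation}\label{eq:tile}
\int g\,dx=\int_Y\int_{-1}^1g(y+t\theta)\,dt\,d\Hd .
\end{equation}
By~\eqref{eq:tile}, the map $(y,t)\mapsto y+t\theta(y)$ does not decrease the measure of any set. The shape operator $W$ of $Y$ thus satisfies $\det(I+tW)\ge1$ for almost every $y$ and all small $t$. Since
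\[
\log\det(I+tW)=t\tr W-\tfrac12t^2|W|^2+O(t^3),
\]
we find $W=0$.

So $Y$ is a union of disjoint hyperplanes. By~\eqref{eq:tile} consecutive ones are at distance $2$, and their normals alternate because $u$ takes only two values. Rotate the coordinates and shift them by at most one in the direction $e_d$, so that the planes are $\{x_d=2i\}$, $i\in\Z$. We may assume that $\nabla\phi=(-1)^ie_d$ for $|x_d-2i|<1$.

\medskip\noindent\textbf{Step 2: one direction in each layer.}
Fix a large $j$, drop it from the notation, and put $e:=\ex(B_{30})$. A good segment has length $2+O(\eta)$, and the potential increases along it by this length. On $B_{30}$ the potential is uniformly close to the triangular wave found in Step~1. So every good segment that meets $B_{20}$ satisfies, for some $i$,
\begin{equation}\label{eq:layer}
|x_d-2i-(-1)^it|\le C\eta\qquad\text{at each of its points }x=y+t\theta .
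\end{equation}
In particular $|\theta-(-1)^ie_d|\le C\sqrt\eta$. Write $x=(x',x_d)$. For $|i|\le1$ let $G_i$ be the set of good points with index $i$ and $|y'|<3$, and let $L_i$ be the union of their segments.

Consider the slab $Z_i:=\{|x'|<4,\ |x_d-2i|<\frac14\}$. By~\eqref{eq:layer}, all points of $Z_i\cap\T$ have $|t|\le\frac12$, so that $|\nabla\tilde\theta|=|W_t|\le2|W|$ almost everywhere on this set. The rest of $Z_i$ has measure at most $e$. Hence $\int_{Z_i}|\nabla\tilde\theta|\le C\sqrt e$. By Poincar\'e's inequality $\int_{Z_i}|\tilde\theta-\omega_i|\le C\sqrt e$ for some vector $\omega_i$, which we may take of unit length. The segments of $L_i$ cross $Z_i$, and $\theta$ is constant on each of them. Therefore
\begin{equation}\label{eq:onelayer}
\int_{G_i}\bigl(|\theta-\omega_i|+|\nu-\omega_i|\bigr)d\mu\le C\sqrt e .
\end{equation}

\medskip\noindent\textbf{Step 3: adjacent layers.}
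Let $i\in\{-1,0\}$. Take a fixed smooth bump function $\zeta\ge0$, supported in the ball of radius $\frac12$ around $(0,2i+1)$ and positive at its centre. For $l\in\{i,i+1\}$ put $a_l:=\int_{L_l}\nabla\zeta\,dx$. The two sets $L_l$ cover the support of $\zeta$ up to measure $e$, so
\[
|a_i+a_{i+1}|\le Ce .
\]
By~\eqref{eq:layer}, $a_i$ is within $C(\eta+e)$ of the nonzero vector $\int_{\{x_d<2i+1\}}\nabla\zeta$. Thus $|a_i|\ge c$. By~\eqref{eq:onelayer} and the definition of $\ex$,
\[
\omega_l\wedge a_l=\int_{-1}^1\int_{G_l}\nu\wedge\nabla\zeta(y+t\omega_l)\,d\mu\,dt+O(\sqrt e).
\]
Apply~\eqref{eq:stokes} to $\zeta(\cdot+t\omega_l)$ times a cut-off function of $x_d$ that equals one for $|x_d-2l|\le\frac12$ and vanishes for $|x_d-2l|\ge1$. This shows that the inner integral is $O(e)$.

So both $\omega_i\wedge a_i$ and $\omega_{i+1}\wedge a_i$ are $O(\sqrt e)$, and hence $|\omega_i\wedge\omega_{i+1}|\le C\sqrt e$. The original unit ball is covered by $L_{-1}\cup L_0\cup L_1$ up to measure $e$. By~\eqref{eq:onelayer} the inequality of the proposition holds with $P_x=\omega_0\otimes\omega_0$ and constants independent of $j$. This is a contradiction.
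\end{proof}

\subsection{Compactness in the strong topology}

Mollify $\hat P$ at radius $\e/2$ to obtain $\bar P$. Integrating Proposition~\ref{prop:rigid} over $x$ and using $\ex(\R^d)\le C\e^2$, we find for $\Omega'\Subset\Omega$ and small $\e$
\[
\int_{\Omega'}|\nabla\bar P|^2\le C,\qquad\int_{\Omega'}|\bar P-\hat P|\le C\e,
\]
with $C$ independent of $\Omega'$. Along a subsequence, then, $\hat P\to P$ in $L^1(\Omega)$, where $P\in H^1(\Omega)$ takes values in the rank-one orthogonal projections. By Lemma~\ref{lem:good}, for every continuous matrix field $M$,
\begin{equation}\label{eq:strong}
\lim\int_\Sigma|\nu\otimes\nu-M|\,d\mu=\lim\int_G|\theta\otimes\theta-M|\,d\mu=\int|P-M|\,d\mu_0 .
\end{equation}
Choosing $M$ close to $P$ in $L^1$ shows that $(\mu,\nu\otimes\nu)\to(\mu_0,P)$ strongly.

Since $W$ is bounded in $L^2(G,\mu)$, we may also assume that $\theta_iW_{aj}\,\mu\llcorner G\ras\mathcal A_{iaj}\,\mu_0$ with $\mathcal A\in L^2(\Omega)$.

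\begin{lemma}\label{lem:eikonal}
The trace of $P$ on $\partial\Omega$ is $\nn\otimes\nn$. At almost every point, if $P=\omega\otimes\omega$, then
\[
\mathcal A_{iaj}=\omega_iB_{aj},\qquad\partial_jP_{ai}=\omega_aB_{ij}+\omega_iB_{aj}
\]
for a symmetric matrix $B$ with $B\omega=0$. In particular $(\omega\cdot\nabla)P=0$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:stokes} to $g\tilde\theta_a$ with $g\in C^1(\R^d)$. The set $\Sigma\setminus G$ contributes $O(\e)$. On $G$ we have $\delta_{ij}\tilde\theta_a=\nu_iW_{aj}-\nu_jW_{ai}$, and replacing $\nu$ by $\theta$ costs $O(\e)$. In the limit,
\[
\int_\Omega\bigl[P_{ai}\partial_jg-P_{aj}\partial_ig+g(\mathcal A_{iaj}-\mathcal A_{jai})\bigr]dx=0 .
\]
Hence $P_{ai}\nn_j=P_{aj}\nn_i$ on $\partial\Omega$, which is the first claim. In $\Omega$ we get $\partial_jP_{ai}-\partial_iP_{aj}=\mathcal A_{iaj}-\mathcal A_{jai}$.

By~\eqref{eq:strong}, the relations $(\theta\otimes\theta)\theta=\theta$ and $(\theta\otimes\theta)W=0$ pass to the limit. So $\mathcal A_{iaj}=\omega_i\bar W_{aj}$ with $\bar W$ symmetric and $\bar W\omega=0$. Since $P$ takes values in the rank-one projections, $\partial_jP_{ai}=\omega_aB_{ij}+\omega_iB_{aj}$ for some $B$ with $B^T\omega=0$. The equation becomes
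\[
\omega_a(B_{ij}-B_{ji})+\omega_iB_{aj}-\omega_jB_{ai}=\omega_i\bar W_{aj}-\omega_j\bar W_{ai}.
\]
Contraction with $\omega_a$ shows that $B$ is symmetric. Contraction with $\omega_i$ then gives $B=\bar W$.
\end{proof}

\subsection{The eikonal equation}

The next proposition extends the planar result of~\cite{PV2}, for $H^1$ fields, to all dimensions.

\begin{prop}\label{prop:class}
Let $P\in H^1(\Omega)$ be a field of rank-one orthogonal projections with trace $\nn\otimes\nn$. Suppose that the derivative of $P$ in the direction of its range vanishes almost everywhere. Then $\Omega$ is admissible and $P=N\otimes N$.
\end{prop}

\begin{proof}
For $\xi\in\partial\Omega$ let $T(\xi)$ be the largest number such that $F(\xi,t)\in\Omega$ and $J(\xi,t)>0$ for $0<t<T(\xi)$. On the open set $U:=\{0<t<T\}$ the map $F$ is a local diffeomorphism. For almost every $\xi$ the function $t\mapsto P(F(\xi,t))$ lies in $H^1_{\rm loc}([0,T))$, starts at $\nn\otimes\nn$, and satisfies
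\[
|\partial_t(P\circ F)|\le|\nabla P|\,|(I-P)\nn(\xi)|\le|\nabla P|\,|P-\nn(\xi)\otimes\nn(\xi)| .
\]
Gronwall's lemma gives
\begin{equation}\label{eq:propagate}
P(F(\xi,t))=\nn(\xi)\otimes\nn(\xi)\qquad\text{for almost every }(\xi,t)\in U .
\end{equation}

Call $\xi$ a \emph{through point} if $J(\xi,T(\xi))>0$; its normal then ends on $\partial\Omega$. Suppose that two different points $(\xi,t),(\xi',t')\in U$ have the same image. By~\eqref{eq:propagate}, the two local $C^1$ fields of normals agree up to sign near this image. They cannot have the same sign, since then $\xi=\xi'$. So $\nn(\xi')=-\nn(\xi)$ and $\xi'=F(\xi,t+t')$. Comparing the divergences of the two fields, we see that the polynomials $J(\xi,\cdot)$ and $J(\xi',t+t'-\cdot)$ have the same logarithmic derivative. They are therefore proportional, and $\xi$ is a through point with $T(\xi)=t+t'$.

\medskip\noindent\emph{Case 1: there is a through point.}
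The last part of its normal lies in a collar of $\partial\Omega$, and so it has a second preimage in $U$. By the above, the normal meets $\partial\Omega$ orthogonally at $\xi':=F(\xi,T(\xi))$. By the implicit function theorem the through points form an open set on which $T$ is $C^1$. The normal component of the derivative of $\xi\mapsto\xi'$ gives $dT=0$.

Let $\Gamma$ be a component of this open set, with $T=D$ on it. The map $\xi\mapsto\xi'$ has the inverse $F(\cdot,D)$, whose derivative is bounded. So the factors $1-D\kappa_i$ are bounded away from zero on $\Gamma$. At a point of $\overline\Gamma$ we then have $J>0$ on $[0,D]$ and $T\le D$, so this is again a through point. Hence $\Gamma$ is a component of $\partial\Omega$. The set $F(\Gamma\times(0,D))$ is open and closed in $\Omega$, and thus equals $\Omega$.

If $\xi\mapsto\xi'$ mapped $\Gamma$ to itself, then $F(\Gamma\times\{D/2\})$ would be a compact, embedded, one-sided hypersurface of $\R^d$. The Jordan--Brouwer theorem excludes this. So $F$ is injective on $\Gamma\times[0,D]$, and $\Omega$ is tubular.

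\medskip\noindent\emph{Case 2: there is no through point.}
Then $\kappa_1>0$, $T=1/\kappa_1$, and $F$ is injective on $U$. If $\xi$ is a nearest boundary point to $x\in\Omega$, then $x=F(\xi,\rho(x))$ with $\rho(x)\le T(\xi)$. The image of the graph of $T$ is a null set. By injectivity, $\rho(F(\xi,t))=t$ almost everywhere on $U$, and by continuity everywhere. This is the ball condition of Definition~\ref{def:adm}. Finally, by~\eqref{eq:propagate},
\[
\infty>\int_\Omega|\nabla P|^2=2\int_{\partial\Omega}\int_0^T\sum_i\frac{\kappa_i^2}{(1-t\kappa_i)^2}\,J\,dt\,d\Hd .
\]
The inner integral diverges where $\kappa_1$ is simple. That set is open, so it is empty, and $\Omega$ is focal.

\medskip
In both cases~\eqref{eq:propagate} says that $P=N\otimes N$.
\end{proof}

The limit does not depend on the subsequence. Together with~\eqref{eq:weak} this proves part~\ref{p1} of Theorem~\ref{th:main}.

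\section{The lower bound}\label{sec:lower}

We may assume that $\G_\e(u)$ has a finite limit, so that $\Omega$ is admissible. Put $k:=\pi/2$, $h:=\Delta z$, and $E:=e^{-ikz/\e}$. At the points of $G$ where $z$ is defined, set
\[
p:=\theta\cdot N,\qquad s:=\frac{m-1}\e,\qquad H:=\tr W,\qquad\Psi:=ipE .
\]
For the ideal pattern, with interfaces at $z=\e,3\e,\dots$, we have $\Psi=1$. In general $\Psi$ records the displacement of the layers modulo the period $4\e$.

\subsection{An equation for the phase}

\begin{prop}\label{prop:phase}
Let $\Omega$ be tubular, and put $f:=\frac12(pH-h)-iks$. For every $g\in C^2(\R^d)$,
\[
2\int_G\Psi\,\bigl[\Div(gN)+fg\bigr]\,d\mu=b(g)+o(1),\qquad
b(g):=e^{-ikD/\e}\int_{\{z=D\}}g\,d\Hd-\int_{\{z=0\}}g\,d\Hd .
\]
\end{prop}

\begin{proof}
Extend $z$ along the normals to a $C^2$ function near $\overline\Omega$, and write $g':=N\cdot\nabla g$. For functions on $G$ we write $a\simeq a'$ if $\int_G|a-a'|\,d\mu=o(\e)$.

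The functions $m-1$, $\e W$, and $\nu-\theta$ are bounded, and they are $O(\e)$ in $L^2(G,\mu)$. By~\eqref{eq:strong}, the function $|N-p\theta|=|\theta-pN|=\sqrt{1-p^2}$ tends to zero in $L^2(G,\mu)$. So if we multiply $\e$, or one of the first three functions, by any of these four, the result is $\simeq0$. In terms that carry a factor $\e$, $\e W$, or $m-1$ we may therefore compute as if $\nu=\theta=pN$ and $p=\pm1$.

We evaluate $\mathcal I:=\e^2\int_\Omega(2u-1)\Delta(gE)\,dx$ in two ways.

\medskip\noindent\textbf{Step 1: by the divergence theorem.}
We have $\nu\cdot N=p\,\nu\cdot\theta+(\nu-\theta)\cdot(N-p\theta)\simeq p$. Hence
\begin{equation}\label{eq:green}
\mathcal I=-2\e\int_\Sigma\partial_\nu(gE)\,d\mu+ik\e\,b(g)+O(\e^2)
=\int_G(2ikpg-2\e pg')E\,d\mu+ik\e\,b(g)+o(\e).
\end{equation}

\medskip\noindent\textbf{Step 2: along the rays.}
We have
\[
\e^2\Delta(gE)=-\bigl[k^2g+ik\e(2g'+hg)\bigr]E+O(\e^2).
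\]
On a good segment $t_y(r)/\e=r-\frac12\e Hr^2+O(\e^2|W|^2)$. Since $\nabla^2z\,N=0$, we also have $\nabla^2z(\theta,\theta)=O(1-p^2)$. It follows that, uniformly in $r$,
\[
\e^{-1}z(y+t_y\theta)\simeq\e^{-1}z(y)+p\bigl(r-\tfrac12\e Hr^2\bigr),\qquad g(y+t_y\theta)\simeq g+\e prg'.
\]
With all functions on the right evaluated at $y$, this gives
\[
\e^2\Delta(gE)(y+t_y\theta)\simeq-Ee^{-ikpr}\Bigl[k^2g+\e k^2prg'+\tfrac i2\e k^3pHr^2g+ik\e(2g'+hg)\Bigr].
\]
By~\eqref{eq:goodparam} we have to integrate this against $\sgn r$ over $(-m,m)$. For the leading term,
\[
\int_{-m}^m\sgn(r)\,e^{-ikpr}dr=-2i\,\frac{1-\cos kpm}{kp}\simeq-2i\,\frac{1-\cos kp}{kp}-2i\e ps .
\]
For $p=\pm1$ and $l=0,1,2$, the integrals $\int_{-1}^1\sgn(r)\,r^le^{-ikpr}dr$ equal
\[
-\frac{2ip}k,\qquad\frac{2(k-1)}{k^2},\qquad-\frac{4ip(k-1)}{k^3}.
\]
Therefore
\[
\mathcal I=\int_GE\Bigl[2ikg\,\frac{1-\cos kp}p+\e\Bigl(2ik^2psg-2(k-1)(pg'+Hg)-2p(2g'+hg)\Bigr)\Bigr]d\mu+o(\e).
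\]
Subtracting~\eqref{eq:green} we obtain
\begin{equation}\label{eq:combined}
\int_GE\Bigl[2ikg\,(1-p^2)\Phi(p)+\e\Bigl(2ik^2psg-2kpg'-2(k-1)Hg-2phg\Bigr)\Bigr]d\mu=ik\e\,b(g)+o(\e),
\end{equation}
where
\[
\Phi(p):=\frac{1-\cos kp-p^2}{p(1-p^2)} .
\]
The function $\Phi$ is smooth and odd on $[-1,1]$, and $\Phi(1)=1-k/2$.

\medskip\noindent\textbf{Step 3: along the interface.}
It remains to identify the first term of~\eqref{eq:combined}. Apply~\eqref{eq:stokes} to $\Phi(\tilde\theta\cdot N)\,gE\,\tilde\theta_aN_j$ with the operator $\delta_{aj}$, sum over $a$ and $j$, and multiply by $\e$. The set $\Sigma\setminus G$ contributes $O(\e^2)$.

On $G$, the operator $\sum\theta_aN_j\delta_{aj}$ is the derivative along the tangent vector $\tau:=(\nu\cdot\theta)N-(\nu\cdot N)\theta$. We have $\tau=N-p\theta+O(|\nu-\theta|)$ and $\tau\cdot N\simeq1-p^2$. Hence
\[
\e\,\partial_\tau E\simeq-ik(1-p^2)E,\qquad\e\,\partial_\tau\bigl(\Phi(\tilde\theta\cdot N)g\bigr)\simeq0 .
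\]
Moreover,
\[
\e\sum_{a,j}\delta_{aj}(\tilde\theta_aN_j)=\e\bigl[W\nu\cdot N-(\nu\cdot N)H+(\nu\cdot\theta)h-\nabla^2z(\theta,\nu)\bigr]\simeq\e(h-pH).
\]
It follows that
\[
2ik\int_GEg\,(1-p^2)\Phi(p)\,d\mu=\e(2-k)\int_GEg\,(ph-H)\,d\mu+o(\e).
\]
Insert this into~\eqref{eq:combined} and divide by $ik\e$. The result is
\[
\int_GipE\,\bigl[2g'+hg+pHg-2iksg\bigr]d\mu=b(g)+o(1).
\]
Since $\Div(gN)=g'+hg$, this is the claim.
\end{proof}

\subsection{Proof of the liminf inequality}

The functions $\Psi$, $s$, and $pW$ are bounded in $L^2(G,\mu)$. Along a subsequence they generate a Young measure over $\mu_0$, and we write $\av{\cdot}$ for the expectation at a point $x\in\Omega$. Under this measure $|\Psi|=1$. By Lemma~\ref{lem:eikonal} with $\omega=N$,
\begin{equation}\label{eq:meanW}
\av{pW}=\nabla^2z .
\end{equation}

By~\eqref{eq:identity} and Lemma~\ref{lem:cell}, $\G_\e(u)$ is at least the integral over $G$ of $s^2+Q(W)$, multiplied by nonnegative factors that tend to one in measure. Since $Q$ is quadratic, lower semicontinuity and~\eqref{eq:meanW} give
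\begin{equation}\label{eq:lsc}
\lim\G_\e(u)\ge\frac12\int_\Omega\av{s^2+Q(pW)}\,dx=\Bend+\frac12\int_\Omega\av{s^2+Q(pW-\nabla^2z)}\,dx .
\end{equation}
This settles the focal case.

Let $\Omega$ be tubular. Because $1/6\ge1/\pi^2$,
\begin{equation}\label{eq:pi}
s^2+Q(pW-\nabla^2z)\ge s^2+\frac{(pH-h)^2}{\pi^2}=\frac{|f|^2}{k^2}.
\end{equation}
We may assume that $e^{-ikD/\e}\to e^{i\alpha}$, and then $\cos\alpha=\cos2\pi\lambda$. In the coordinates $(\xi,t)$ we have $J\Div(gN)=\partial_t(gJ)$. With $\varphi:=gJ$, the limit of Proposition~\ref{prop:phase} reads
\[
\int_\Gamma\int_0^D\bigl[\av\Psi\,\partial_t\varphi+\av{f\Psi}\,\varphi\bigr]dt\,d\Hd=\int_\Gamma\bigl[e^{i\alpha}\varphi(\xi,D)-\varphi(\xi,0)\bigr]d\Hd .
\]
By approximation this holds whenever $\varphi$ and $\partial_t\varphi$ are continuous. So on almost every normal $\av\Psi$ is absolutely continuous, with
\[
\partial_t\av\Psi=\av{f\Psi},\qquad\av\Psi|_{t=0}=1,\qquad\av\Psi|_{t=D}=e^{i\alpha}.
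\]

Let $c:=\re\av\Psi$. By~\eqref{eq:meanW} we have $\re\av f=0$. Hence
\[
|\partial_tc|=\bigl|\re\av{f\,(\Psi-c)}\bigr|\le\av{|f|^2}^{1/2}\av{|\Psi-c|^2}^{1/2}=\av{|f|^2}^{1/2}\sqrt{1-c^2}.
\]
For $0<a<1$ this implies $|\partial_t\arccos(ac)|\le\av{|f|^2}^{1/2}$. Integrate, let $a\to1$, and apply the Cauchy--Schwarz inequality:
\[
(2\pi\lambda)^2\le\Bigl(\int_0^D\av{|f|^2}^{1/2}dt\Bigr)^2\le\int_0^D\av{|f|^2}J\,dt\ \int_0^D\frac{dt}J .
\]
Therefore $\int_\Omega\av{|f|^2}\,dx\ge4\pi^2\lambda^2\Comp$. With~\eqref{eq:lsc} and~\eqref{eq:pi} we obtain $\lim\G_\e(u)\ge\Bend+8\lambda^2\Comp$. This proves part~\ref{p2} of Theorem~\ref{th:main}.\qed

\begin{rem}
Inequality~\eqref{eq:pi} discards at least $\frac1{12}|pW-\nabla^2z|^2$. Along a sequence that attains the lower bound, therefore, $pW-\nabla^2z\to0$ in measure. In this sense optimal sequences do not wriggle.
\end{rem}

\section{The limsup estimate}\label{sec:upper}

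The construction in~\cite{PV} displaces every interface by an amount that depends on the curvature, and this is why it needs a third derivative. We use level sets as interfaces and correct only those next to the boundary. To bound the transport cost we use that $\int|j|$ is an upper bound for $d_1$ whenever $\Div j$, taken in $\R^d$, is the difference of the two densities.

\subsection{Building a recovery sequence}

Fix $\delta\in(0,1)$. Suppose first that $\Omega$ is tubular. The function $\int_0^tJ^{-1}/\int_0^DJ^{-1}$ has $\int_\Omega|\partial_t(\cdot)|^2=\Comp$. By approximation there is $\vartheta\in C^\infty(\R^d)$, equal to $0$ near $\{z=0\}$ and to $1$ near $\{z=D\}$, with $\int_\Omega|N\cdot\nabla\vartheta|^2\le\Comp+\delta$. Put $w:=\pm4\lambda(\e)\vartheta$, with the sign chosen so that $D\pm4\e\lambda(\e)\in4\e\Z$. If $\Omega$ is focal, put $w:=0$. In both cases let
\[
\psi:=z+\e w .
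\]

Define four functions on $\R$ by $\Lambda_l(r+2)=-\Lambda_l(r)$ and, for $|r|<1$,
\[
\Lambda_0=-1,\qquad\Lambda_1=-r,\qquad\Lambda_2=\tfrac12(1-r^2),\qquad\Lambda_3=\tfrac12r-\tfrac16r^3 .
\]
Then $\Lambda_{l+1}$ is a primitive of $\Lambda_l$. Below, these functions are evaluated at $\psi/\e$. The provisional pattern is $2u-1=\Lambda_0$.

A prime denotes the derivative along the normals. Although $J$ is only continuous in $\xi$, it is a polynomial in $t$ with bounded coefficients. Set $R:=T-t$ in the focal case and $R:=1$ in the tubular case. Then
\begin{equation}\label{eq:R}
J\le CR^2,\qquad|\nabla^2z|\le C/R .
\end{equation}
Error terms may depend on $\delta$, except for those written as $O(\delta)$ or $C\delta$.

\medskip\noindent\textbf{Step 1: the normal flux.}
On each normal let $S_0$ be the primitive of $\Lambda_0J$ with $S_0(T)=0$ in the focal case, and with $S_0(0)=-\frac12\e^2J'(0)$ in the tubular case. We claim that
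\begin{equation}\label{eq:flux}
S_0=\e\Lambda_1J/\psi'-\e^2\Lambda_2J'+O(\e^3J/R^2).
\end{equation}
Indeed, with $a_0:=J/\psi'$ and $a_{l+1}:=a_l'/\psi'$,
\[
\bigl(\e\Lambda_1a_0-\e^2\Lambda_2a_1+\e^3\Lambda_3a_2\bigr)'=\Lambda_0J+\e^3\Lambda_3a_2' .
\]
In the tubular case $a_1=J'+O(\e)$, and~\eqref{eq:flux} follows. In the focal case $a_l=J^{(l)}$ and $J(T)=J'(T)=0$. Each factor of $J$ is decreasing or lies between $1$ and $C$, so $\sup_{[t,T]}J\le CJ(t)$. As $J$ is a polynomial of bounded degree, $\sup_{[t,T]}|J^{(l)}|\le CJ(t)/R^l$. Integration from $t$ to $T$ gives~\eqref{eq:flux}.

Let $t_i$ be the points of the normal at which $\psi/\e$ is an odd integer. There $\Lambda_1=\pm1$ and $\Lambda_2=0$. As long as $R\ge L\e$, with $L$ a large constant, the values $S_0(t_i)$ alternate in sign, and
\[
m_i:=\frac{|S_0(t_i)|}{\e J(t_i)}=1-\e w'(t_i)+O(\e^2/R^2).
\]
So $S_0$ has exactly one zero between consecutive points $t_i$. These zeros cut the normal into \emph{cells} and two end pieces. Each cell contains one point $t_i$ and has equal mass on both sides of it. The computation of Lemma~\ref{lem:cell} gives the excess energy of this cell:
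\begin{equation}\label{eq:cellenergy}
\begin{aligned}
\e J(t_i)+\int_{\rm cell}\Bigl(\frac{|S_0|}\e-J\Bigr)dt&=\e J(t_i)\bigl[(m_i-1)^2+q_i\bigr]\\
&=\e^3J(t_i)\bigl[(w')^2+Q(\nabla^2z)+O(\e/R^3)\bigr].
\end{aligned}
\end{equation}
The spacing of the $t_i$ is $2\e(1+O(\e))$. By~\eqref{eq:R}, the function $JQ(\nabla^2z)$ is bounded and the errors add up to $O(\e^3|\log\e|)$. Summing over the cells and integrating over $\Gamma$, we obtain
\begin{equation}\label{eq:bulk}
\e^2\Bigl(\Bend+\frac12\int_\Omega(w')^2\Bigr)+o(\e^2)\le\e^2\bigl(\Bend+8\lambda^2(\Comp+\delta)\bigr)+o(\e^2).
\end{equation}

On an end piece at a focal point we have $R\le C\e$ and $J\le C\e^2$, so its whole energy is $O(\e^3)$. Also, in the focal case the perimeter of $\{\rho>t\}$ is at most $\int_{\{T>t\}}J(\xi,t)\,d\Hd$. For almost every $t$ this is the coarea formula, and it extends to all $t$ by lower semicontinuity. So the terms $\e J(t_i)$ account for the interfacial energy in that case.

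\medskip\noindent\textbf{Step 2: the tangential flux.}
In the tubular case the interfaces are slightly tilted, and the flux has to follow them. Let $V:=\nabla w-w'N$. This field is $C^1$ and vanishes near $\partial\Omega$, and both $V$ and $\Div V$ are uniformly smooth along the normals. Define
\[
j:=\frac SJ\,N+\e^2\Lambda_1V,\qquad S:=S_0-\e^2\int_0^t\bigl(\Lambda_0|V|^2+\Lambda_1\Div V\bigr)J\,dt .
\]
In the focal case $V=0$ and $S=S_0$. Since $\nabla\psi\cdot V=\e|V|^2$, we have $\Div j=\Lambda_0$ in $\Omega$ in the sense of distributions. Integration by parts gives
\[
S=S_0-\e^3\bigl(\Lambda_1|V|^2+\Lambda_2\Div V\bigr)J+O(\e^4).
\]
Where $|\Lambda_1|\ge\e^{2/3}$ we have $S_0/J=\e\Lambda_1(1+O(\e^{1/3}))$, and therefore
\[
|j|-\frac{|S_0|}J=-\e^3\Bigl(\tfrac12|\Lambda_1||V|^2+\sgn(\Lambda_1)\Lambda_2\Div V\Bigr)+o(\e^3).
\]
The remaining set has measure $O(\e^{2/3})$, and on it the left-hand side is $O(\e^{8/3})$. The periodic functions $|\Lambda_1|$ and $\sgn(\Lambda_1)\Lambda_2$ have means $\frac12$ and $0$. So the transport energy differs from that counted in Step~1 by
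\[
-\frac{\e^2}4\int_\Omega|V|^2+o(\e^2).
\]
The area element of the interfaces is $J|\nabla\psi|/\psi'=J\,(1+\frac12\e^2|V|^2+O(\e^3))$. So the interfacial energy differs from that of Step~1 by $\frac14\e^2\int_\Omega|V|^2+o(\e^2)$. The two corrections cancel.

\medskip\noindent\textbf{Step 3: the boundary.}
The flux does not yet vanish on $\partial\Omega$. Near each component of $\partial\Omega$ we now use its own normal coordinates, so that $t=\rho$. There the pattern is $\Lambda_0(t/\e)$ and $j=(S/J)\nabla\rho$, with $S'=\Lambda_0J$. By~\eqref{eq:flux},
\[
S(0)=-\tfrac12\e^2\Delta\rho+O(\e^3).
\]
Let $t_*$ be the zero of $S$ near $2\e$. Up to a negligible shift of order $\e^4$, the interval $(0,t_*)$ is the end piece of Step~1.

Move the first interface from $t=\e$ to $t=\e+\beta(\xi)$, where $\beta=O(\e^2)$. Replace $S$ by $-\int_0^tJ$ on $(0,\e+\beta)$ and by $-\int_t^{t_*}J$ on $(\e+\beta,t_*)$. The new flux vanishes on $\partial\Omega$. Its divergence is the new pattern $2u-1$ plus a source on the moved interface. Per unit area of $\partial\Omega$ this source is
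\[
\sigma=S(0)+2\int_\e^{\e+\beta}J\,dt=2\beta-\tfrac12\e^2\Delta\rho+O(\e^3).
\]

Choose $\beta_0\in C^1(\partial\Omega)$ with $|\beta_0-\frac14\Delta\rho|\le\delta$. Partition $\partial\Omega$ into patches of diameter at most $C\e$, each containing a geodesic ball of radius $\e$. In each of these balls take a standard bump function $\zeta_a$ of height one and slope $O(1/\e)$, and set
\[
\beta:=\e^2\Bigl(\beta_0+\sum_ac_a\zeta_a\Bigr).
\]
For small $\e$ we then have $\sigma=\e^2(2\sum_ac_a\zeta_a+O(\delta))$. By the intermediate value theorem we can choose $|c_a|\le C\delta$ so that $\sigma$ has integral zero on every patch. It follows that $\int_\Omega(2u-1)=0$, so $u\in K$. Moreover $|\sigma|\le C\delta\e^2$ and $|\nabla\beta|\le C\e$.

Three contributions to the energy remain.
\begin{itemize}
\item The source $\sigma$ is removed by transport within the patches, over distances at most $C\e$. This adds at most $C\delta\e^2$ to $\F_\e$.
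\item The slope of $\beta$ adds $O(\e^3)$ to the interfacial energy.
\item The piece $(0,t_*)$ differs by the mass $|\sigma|$ from a balanced cell with $m=1+O(\e)$. By the first line of~\eqref{eq:cellenergy}, its excess energy is at most $O(\e^3)+C\delta\e^2$.
\end{itemize}

\medskip\noindent\textbf{Conclusion.}
Adding these contributions to~\eqref{eq:bulk}, we find
\[
\limsup\G_\e(u)\le\Bend+8\lambda^2\Comp+C\delta .
\]
A diagonal sequence with $\delta\to0$ satisfies the limsup inequality, and it converges strongly by part~\ref{p1}. This proves part~\ref{p3} and completes the proof of Theorem~\ref{th:main}.\qed

\end{document}
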